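\documentclass{scrartcl}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\fail}{\textbf{Fail}}

\title{Sampling Arbitrary Subgraphs Exactly Uniformly with One Rejection Step}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fichtenberger, Gao and Peng showed that degree, neighbor, pair and edge sampling
queries suffice to draw an exactly uniform copy of a fixed graph $H$ from a graph
with $m$ edges in expected time $\tilde O(m^{\rho(H)}/\#H)$, using
$\tilde O(\min\{m,m^{\rho(H)}/\#H\})$ queries in expectation. Here $\rho(H)$ is the
fractional edge-cover number and $\#H$ is the number of copies. We give a short proof
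of their theorem from first principles. A random process, which knows only the number
of vertices of $H$, generates a tuple of vertices. One inequality shows that it hits
every embedding of $H$ with probability $\Omega(m^{-\rho(H)})$, and one biased coin
makes these probabilities equal. The proof needs no decomposition of $H$, no case
distinction on degrees, no bounds on the number of completions of a partial
embedding, and no estimate of $\#H$.
\end{abstract}

\section{Introduction}

\emph{How much of a large graph $G$ must we inspect to obtain a uniformly random copy
of a small graph $H$?} We consider this question in the \emph{augmented general graph
model}~\cite{ABG18,AKK19}, of which we use the following constant-time queries:
\begin{description}
\item[degree query] reports the degree $d_v$ of a given vertex $v$;
\item[neighbor query] reports the $i$-th neighbor of $v$, for a given $i\le d_v$;
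\item[pair query] reports whether two given vertices are adjacent;
\item[edge sampling query] reports a uniformly random edge.
\end{description}
Assadi, Kapralov and Khanna~\cite{AKK19} approximated the number $\#H$ of copies in
time\footnote{The notation $O(\cdot)$ hides factors that depend on $H$, and
$\tilde O(\cdot)$ also hides factors polylogarithmic in the size of $G$.}
$\tilde O(m^{\rho(H)}/\#H)$, where $m$ is the number of edges of $G$ and $\rho(H)$ is
the fractional edge-cover number of $H$. Fichtenberger, Gao and Peng~\cite{FGP20}
achieved the same bound for exactly uniform sampling. Both results rest on a
\emph{trial} that makes $O(1)$ queries. For sampling, the difficulty is to design a
trial that returns every copy with one and the same probability
$\Omega(m^{-\rho(H)})$.

\subparagraph{Sampling by decomposition}
The proof in~\cite{FGP20} starts from a structure theorem for optimal fractional edge
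covers~\cite{AKK19}, which splits $H$ into odd cycles and stars. The two kinds of
pieces have separate samplers. The one for cycles orders the vertices by degree and
distinguishes degrees below and above $\sqrt{2m}$. The pieces are then assembled, with
a correction for the number of ways in which a copy decomposes. Biswas, Eden and
Rubinfeld~\cite{BER21} refined this approach to get better bounds on many inputs.
Eden, Levi, Ron and Rubinfeld~\cite{ELRR25} treated Hamiltonian patterns without edge
sampling queries.

\subparagraph{Sampling from joins}
Proofs without a decomposition are known from database theory, where the input is
indexed in advance. Deng, Lu and Tao~\cite{DLT23} recursively split the space of
tuples. Capelli, Irwin and Salvati~\cite{CIS25} fix a tuple bit by bit and invoke an
inequality of Friedgut. Both methods count tuples in given ranges, which is not one of
the queries above.

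The work closest to ours is the degree-based rejection sampler of Kim, Ha, Fletcher
and Han~\cite{KHFH23}, together with its extension by Wang and Tao~\cite{WT24}.
Specialized to graphs, it can be run with the queries above, and it is the simplest
earlier route to the theorem that we know. It assigns one vertex of $H$ at a time,
using a randomly chosen incident edge of $H$ to propose the image. Each proposal must
then pass two tests. First, the chosen edge must be the one most likely to make that
proposal, with a rule for ties. Second, a coin is flipped whose bias involves upper
bounds on the number of completions of the partial assignment before and after the
step. These bounds are built from an optimal fractional cover. The analysis shows that
each bias is at most $1$ and that the product of the probabilities telescopes.

\subsection{Our Results}

We give a new proof of the main theorem of~\cite{FGP20}, in the following form.

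\begin{theorem}\label{thm:main}
Fix a graph $H$ without isolated vertices.\footnote{This is the condition under which
$\rho(H)$ is defined. The graph $H$ need not be connected.} There is an algorithm in
the augmented general graph model that, given $m$ and query access to $G$, returns a
copy of $H$ or \fail. If $\#H>0$, it returns a copy with probability at least $2/3$,
and conditioned on this, the copy is exactly uniform among all copies of $H$ in $G$.
In expectation, it makes $O(\min\{m\log(2m),\,m^{\rho(H)}/\#H\})$ queries and takes
$\tilde O(m^{\rho(H)}/\#H)$ time.
\end{theorem}

Our trial generates vertices one at a time. Each is either an endpoint of a random
edge or a random neighbor of an earlier vertex. The first move finds $u$ with
probability $d_u/2m$, and the second finds a given neighbor of $u$ with probability
$1/d_u$. The degree cancels in the product. Hence, for \emph{every} edge among the
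generated vertices, the probabilities of its two endpoints multiply to $\Omega(1/m)$.
Multiplying these inequalities with the weights of a fractional edge cover gives
$\Omega(m^{-\rho(H)})$ for the whole tuple.

Several ingredients are borrowed. The two moves appear in the wedge sampler
of~\cite{FGP20}, and choosing between them at random is the proposal step
of~\cite{KHFH23,WT24}. Growing a subgraph and correcting for its computed probability
is familiar from graphlet sampling~\cite{PSS19,Bre21}, and weighting by the total
probability of a mixture is standard in importance sampling~\cite{VG95}. The last step
above is weak LP duality, which also underlies the bounds of~\cite{FK98,AGM08}.

Our contribution is the observation that the process needs no steering: left alone, it
already gives every embedding enough probability (Lemma~\ref{lem:grow}). This removes
both per-step tests of~\cite{KHFH23,WT24}, along with the tie-breaking, the completion
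bounds and the telescoping argument. The cover itself disappears from the algorithm,
which uses only the number $\rho(H)$. We do not optimize the factor depending on $H$,
and we do not revisit the separate lower bound for cliques in~\cite{FGP20}.

\section{Preliminaries}

Throughout, $G=(V,E)$ is a simple graph with $m\ge1$ edges, and $H$ has vertex set
$[k]=\{1,\dots,k\}$, numbered arbitrarily, and edge set $E_H$. A \emph{copy} of $H$ is
a subgraph of $G$ isomorphic to $H$. An \emph{embedding} is a tuple
$x=(x_1,\dots,x_k)$ of distinct vertices of $G$ with $\{x_i,x_j\}\in E$ whenever
$\{i,j\}\in E_H$. The images of the edges of $H$ under an embedding form a copy. Each
copy arises from exactly $a$ embeddings, where $a\ge1$ is the number of automorphisms
of $H$.

\begin{definition}[Fractional Edge-Cover Number]
The number $\rho(H)$ is the least total weight $\sum_{e\in E_H}\psi(e)$ of a function
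$\psi\colon E_H\to[0,1]$ that satisfies $\sum_{e\ni i}\psi(e)\ge1$ for all $i\in[k]$.
\end{definition}

We set
\[
N=\bigl\lceil(2k^2m)^{\rho(H)}\bigr\rceil=O(m^{\rho(H)}).
\]
As the optimum of a fixed linear program, $\rho(H)$ is a rational constant, so $N$ can
be computed by binary search. Every probability used by our algorithms is a ratio of
integers with $O(\log(2m))$ bits. Each random choice can therefore be made exactly
from fair bits in expected time $\tilde O(1)$.

\section{Sampling an Arbitrary Subgraph $H$}

We first generate a tuple, then equalize the probabilities of all embeddings, and
finally repeat until a copy appears.

\subsection{Sampling a Tuple}

\begin{algorithm}[H]
\caption{Growing a tuple of $k$ vertices}
\begin{algorithmic}[1]
\Procedure{Grow}{$G,k$}
\For{$i=1,\dots,k$}
  \State choose $j\in\{1,\dots,i\}$ uniformly at random
  \State \textbf{if} $j=i$ \textbf{then} $x_i\gets$ a uniform endpoint of a uniform edge
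  \State \textbf{else} $x_i\gets$ a uniform neighbor of $x_j$
\EndFor
\State \Return $(x_1,\dots,x_k)$
\EndProcedure
\end{algorithmic}
\end{algorithm}

Every vertex generated lies on an edge, so the neighbor step is always possible. Let
$x$ be any $k$-tuple of non-isolated vertices. Given that the first $i-1$ steps
produced $x_1,\dots,x_{i-1}$, step $i$ produces $x_i$ with probability
\begin{equation}\label{eq:p}
p_i=\frac1i\Biggl(\frac{d_{x_i}}{2m}
   +\sum_{j<i:\ \{x_j,x_i\}\in E}\frac1{d_{x_j}}\Biggr).
\end{equation}
So \textsc{Grow} returns $x$ with probability $P(x)=p_1\cdots p_k$.

\begin{lemma}\label{lem:grow}
Every embedding $x$ of $H$ satisfies $P(x)\ge(2k^2m)^{-\rho(H)}\ge1/N$.
\end{lemma}
\begin{proof}
Let $\{j,i\}\in E_H$ with $j<i$. Then $\{x_j,x_i\}\in E$. Keeping a single term of
\eqref{eq:p} for each of $p_j$ and $p_i$, we get
\[
p_j\,p_i\ \ge\ \frac{d_{x_j}}{2km}\cdot\frac1{k\,d_{x_j}}\ =\ \frac1{2k^2m}.
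\]
Let $\psi$ be a fractional edge cover of total weight $\rho(H)$. Since $0<p_i\le1$ and
$\sum_{e\ni i}\psi(e)\ge1$ for every $i$,
\[
P(x)\ \ge\ \prod_{i=1}^k p_i^{\sum_{e\ni i}\psi(e)}
\ =\ \prod_{e=\{j,i\}\in E_H}(p_j\,p_i)^{\psi(e)}
\ \ge\ (2k^2m)^{-\rho(H)}. \qedhere
\]
\end{proof}

\subsection{Sampling $H$}

\begin{algorithm}[H]
\caption{One trial}
\begin{algorithmic}[1]
\Procedure{Trial}{$G,H$}
\State $x\gets\textsc{Grow}(G,k)$
\State query all degrees and all pairs among $x_1,\dots,x_k$
\If{$x$ is an embedding of $H$}
  \State with probability $\frac1{N\cdot P(x)}$, \Return the copy given by $x$
  \label{line:coin}
\EndIf
\State \Return \fail
\EndProcedure
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:trial}
\textsc{Trial} makes $O(k^2)$ queries, takes $\tilde O(1)$ expected time, and returns
each copy of $H$ with probability exactly $a/N$.
\end{lemma}
\begin{proof}
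\textsc{Grow} makes at most two queries per step. The $O(k^2)$ further queries
determine whether $x$ is an embedding and, by~\eqref{eq:p}, the value $P(x)$. The bias
in line~\ref{line:coin} is at most $1$ by Lemma~\ref{lem:grow}. Thus each embedding $x$
is generated and accepted with probability $P(x)\cdot\frac1{N\cdot P(x)}=\frac1N$, and
each copy has $a$ embeddings.
\end{proof}

\subsection{The Final Sampler}

The final sampler runs independent trials and returns the first copy found. If $2N$
trials have failed, it returns \fail.

\begin{lemma}\label{lem:final}
If $\#H>0$, the final sampler returns a copy with probability at least $2/3$, and the
returned copy is exactly uniform. The number $T$ of trials satisfies
$\mathbb E[T]\le N/\#H$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:trial}, a trial succeeds with probability $s=a\cdot\#H/N\ge1/N$.
Hence $\mathbb E[T]\le1/s\le N/\#H$, and all trials fail with probability
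$(1-s)^{2N}\le e^{-2}<1/3$. A given copy is returned with probability
$\frac aN\sum_{t=0}^{2N-1}(1-s)^t$, which is the same for all copies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:trial} and~\ref{lem:final} give every claim except the query bound
$O(m\log(2m))$. For that bound we collect the edges of $G$ by sampling, as
in~\cite{BER21}. Before each trial, sample one extra edge and store it in a search
tree. Once $m$ distinct edges are stored, build adjacency lists and run all remaining
trials on the stored graph, without queries. A trial never meets an isolated vertex,
and its distribution does not depend on the order of the adjacency lists. So the
outcomes of the trials remain independent, with the same distribution as before.

Let $C$ be the number of independent edge samples needed to see all edges. By the
coupon collector formula, $\mathbb E[C]=m\sum_{i=1}^m1/i=O(m\log(2m))$. We make
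$O(\min\{C,T\})$ queries, and
$\mathbb E[\min\{C,T\}]\le\min\{\mathbb E[C],\mathbb E[T]\}$, which is the claimed
bound. Storing and looking up edges costs $\tilde O(1)$ time per trial. Building the
lists costs $\tilde O(m)$ time and happens only if $T\ge m$. The expected running time
is therefore $\tilde O(\mathbb E[T])=\tilde O(m^{\rho(H)}/\#H)$.
\end{proof}

We close with two remarks. If $\#H=0$, the algorithm still halts, after $2N$ trials and
$O(m\log(2m))$ expected queries. Also, the proof has not assumed the bound
$\#H=O(m^{\rho(H)})$ of~\cite{Alo81,FK98,AGM08}. That bound follows from
Lemma~\ref{lem:grow}, because the probabilities $P(x)$ sum to $1$.

\end{document}
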